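\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A double cover disproves Moore's group completion conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiedorowicz proved that there is a connected noncontractible simplicial
monoid whose degreewise group completion map is null homotopic. We give
a half-page proof. Its algebra is one identity between self-maps of a
four-element set. Its topology is the fact that a contractible space
has no path-connected double cover.
\end{abstract}

\maketitle

\section{Introduction}

For a monoid $A$, let $UA$ be the group with generators $[a]$, for
$a\in A$, and relations $[a][b]=[ab]$. Applying $U$ in each degree to a
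simplicial monoid $M$ gives a simplicial group $UM$ and a homomorphism
$M\to UM$, the \emph{group completion}. J.~C.~Moore conjectured that
$|M|\to|UM|$ is a homotopy equivalence whenever $\pi_0|M|$ is a group.
Puppe \cite{Puppe} recorded the conjecture and proved special cases.
Fiedorowicz disproved it.

\begin{theorem}[Fiedorowicz \cite{F02}]
There is a connected noncontractible simplicial monoid $M$ such that
the group completion $|M|\to|UM|$ is null homotopic.
\end{theorem}

\subsection*{The known proof}
Fiedorowicz takes $M_n$ to be the free product of $n$ copies of a
five-element monoid $P$ of idempotents. Then $UM$ is clearly trivial,
and the work lies in showing that $|M|$ is not contractible. He uses:
\begin{enumerate}
\item an equivalence $BP\simeq S^2$, obtained from a projective
resolution over $\Z[P]$ and the theorems of Hurewicz and Whitehead;
\item the theorem that $BP\vee\dots\vee BP\to B(P*\dots*P)$ is a
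homotopy equivalence \cite[Theorem~4.1]{F84};
\item invariance of the realization of simplicial spaces under
levelwise equivalences, which then gives $B|M|\simeq S^3$;
\item the equivalence $|M|\simeq\Omega B|M|$, which identifies $|M|$
with $\Omega S^3$.
\end{enumerate}
Steinberg \cite{St}, Sweeney \cite{Sw} and Ben-Bassat \cite{BB} have
since given general constructions of monoids with prescribed
classifying spaces. These can replace (1), but leave the other steps in
place. I know of no other proof of the theorem in the literature.

\subsection*{What is new}
Section~\ref{sec:proof} proves the theorem with a new example and uses
none of (1)--(4). It involves no classifying spaces of monoids, free
products, homological algebra or loop spaces. The example is the
quotient of a connected simplicial monoid by a free involution, so its
noncontractibility is visible from its definition. As in \cite{F02},
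the simplicial group $UM$ is trivial. Unlike the example in \cite{F02},
ours is finite in every degree.

Section~\ref{sec:more} is not needed for the theorem. It shows by
similarly elementary arguments that one can arrange either of the two
further features of Fiedorowicz's example: a single vertex, or the
homotopy type $\Omega S^3$.

\section{Proof of the theorem}\label{sec:proof}

Let $E$ be the monoid, under composition, of all \emph{odd} self-maps
of the set $\{\pm1,\pm2\}$, that is, maps $g$ with $g(-x)=-g(x)$. Such
a map is specified by the values $g(1)$ and $g(2)$. For $g,h\in E$ we
have
\begin{equation}\label{eq:sign}
(-g)h=g(-h)=-(gh)\qquad\text{and}\qquad -g\ne g. \tag{$*$}
\end{equation}
Let $W$ be the simplicial monoid with $W_n=E^{n+1}$, in which
multiplication is coordinatewise, faces delete a coordinate, and
degeneracies repeat a coordinate. Put
\[
M_n=E^{n+1}\big/\bigl((g_0,\dots,g_n)\sim(-g_0,\dots,-g_n)\bigr).
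\]
Multiplication descends to the quotient by \eqref{eq:sign}, and the
faces and degeneracies commute with negation. So $M$ is a simplicial
monoid.

\medskip
\noindent\textbf{$|M|$ is connected and not contractible.}
Any two vertices $g,h$ of $W$ are joined by the edge $(g,h)$, so $|W|$
is path-connected. By \eqref{eq:sign}, negation fixes no simplex of
$W$. It therefore permutes the open cells of $|W|$ without fixing any,
and the quotient map $|W|\to|M|$ is a double cover. A space with a
path-connected double cover is path-connected and not simply connected.

\medskip
\noindent\textbf{$UM$ is trivial.}
Define $e,f\in E$ by
\[
e(1)=e(2)=1,\qquad\qquad f(1)=-2,\quad f(2)=2.
\]
Each fixes its image pointwise, so each is idempotent. The only
idempotent in a group is the identity, so $[e]=[f]=1$ in $UE$. Since
$e$ is the sign function, every $g\in E$ satisfies
\[
ege=\begin{cases}\phantom{-}e&\text{if }g(1)>0,\\
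-e&\text{if }g(1)<0.\end{cases}
\]
In particular $efe=-e$. Thus $ege$ is always $e$ or $efe$, and
$[g]=[ege]=1$. Hence every homomorphism from $E$ to a group is trivial.
The monoid $M_n$ is generated by the images of the $n+1$ homomorphisms
$E\to E^{n+1}\to M_n$ given by the inclusions of the factors, so
$UM_n=1$ for all $n$. Therefore $|UM|$ is a point, and $|M|\to|UM|$ is
null homotopic.\qed

\begin{remark}
The monoid $M_n$ has $8\cdot16^n$ elements. The simplicial set $W$ is
the nerve of the groupoid with object set $E$ and exactly one arrow
from each object to each object. So $|W|$ is contractible, and $|M|$ is
a $K(\Z/2,1)$, that is, $|M|\simeq\mathbb{RP}^\infty$. Since negation
acts freely on the objects, $M$ is the nerve of the quotient groupoid.
Thus Moore's conjecture fails even for Kan complexes that are finite in
every degree.
\end{remark}

\subsection*{Sources of the ideas}
Killing the group completion with idempotents is taken from \cite{F02}.
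Indeed, the classes of $\id,e,f,ef,fe$ in $M_0$ form a copy of
Fiedorowicz's monoid $P$. The passage from $g$ to $ege$ is the
classical way to compute the universal group of a finite monoid; see
\cite[Lemma~2.1]{Sw}. The simplicial set $W$ is the usual model for the
total space of a universal bundle \cite{Segal}, applied here to a
monoid. The new step is to divide $W$ by a central involution that acts
freely but dies in the group completion.

\section{Two complements}\label{sec:more}

To obtain an example with one vertex, we label the edges of a simplex
by elements of $E$, instead of labelling its vertices. This imitates
the Eilenberg--Mac\,Lane cochain model of $K(\Z/2,2)$.

\begin{proposition}
There is a noncontractible simplicial monoid $N$, finite in every
degree, with $N_0=1$ and $UN_n=1$ for all $n$.
\end{proposition}

\begin{proof}
Let $V_n$ be the monoid of families $(a_{ij})_{0\le i\le j\le n}$ in
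$E$ with $a_{ii}=\id$, multiplied coordinatewise. A monotone map
$\theta$ acts by $(\theta^*a)_{ij}=a_{\theta(i)\theta(j)}$. The
families with $z_{ij}=\pm\id$ and $z_{ij}z_{jk}=z_{ik}$ for all
$i\le j\le k$ form a central simplicial subgroup $Z$ of $V$. Put
$N=V/Z$. Then $N_0=1$. Each $N_n$ is a quotient of a finite power of
$E$, so it is finite and $UN_n=1$ as before.

Define $s\colon E\to\Z/2$ by $s(g)=0$ if $g(1)>0$ and $s(g)=1$
otherwise. Then $s(zg)=s(z)+s(g)$ for $z=\pm\id$, so
\[
c(a)=s(a_{01})+s(a_{02})+s(a_{12})
\]
is a well-defined function $N_2\to\Z/2$. It is a cocycle, because each
edge of a tetrahedron lies in exactly two faces. Let $\tau$ be the
identity of $N_2$, and let $\sigma\in N_2$ be the class of
$(a_{01},a_{02},a_{12})=(-\id,\id,\id)$. Since $N_1=E/\{\pm\id\}$, all
faces of $\sigma$ and $\tau$ equal the identity of $N_1$. So
$\sigma-\tau$ is a cycle, and $c$ takes the value $1$ on it. Hence
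$H_2(|N|;\Z/2)\ne0$.
\end{proof}

The next construction realizes every homotopy type that a connected
simplicial monoid can have. It rests on the familiar observation that
inverting homotopy equivalences identifies homotopic maps.

\begin{proposition}
For every connected simplicial monoid $G$ there is a homomorphism of
simplicial monoids $G\to T$ such that $|G|\to|T|$ is a homotopy
equivalence and $UT_n=1$ for all $n$.
\end{proposition}

\begin{proof}
Put $I=\Delta^1$. Let $T_n$ be the monoid of right $G$-equivariant
self-maps of $\Delta^n\times I\times G$ over $\Delta^n$. These are the
maps
\[
m(u,t,h)=\bigl(u,\ \phi(u,t),\ \gamma(u,t)h\bigr),
\]
where $\phi\colon\Delta^n\times I\to I$ and
$\gamma\colon\Delta^n\times I\to G$ are arbitrary simplicial maps.
Pullback along maps of standard simplices makes $T$ a simplicial
monoid, with underlying simplicial set $I^I\times G^I$. Regard
$g\in G_n$ as a map $\Delta^n\to G$, and send it to
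$(u,t,h)\mapsto(u,t,g(u)h)$. This defines a homomorphism $G\to T$. It
is a homotopy equivalence on realizations, because the contraction
$\min\colon I\times I\to I$ contracts $I^I$ by postcomposition, and
deforms $G^I$ onto the constant paths by precomposition.

For $g\in G_n$ and $i\in\{0,1\}$, let $k_i(g)\in T_n$ be the map
$(u,t,h)\mapsto(u,i,g(u)h)$. The elements $e_i=k_i(1)$ are idempotent.
For $m$ as above we have $e_0me_i=k_0(\gamma_i)$, where $\gamma_i$ is
the restriction of $\gamma$ to $\Delta^n\times\{i\}$. Hence
\[
[m]=[k_0(\gamma_0)]=[k_0(\gamma_1)]\quad\text{in }UT_n.
\]
As $\gamma$ is arbitrary, the second equality says that $[k_0(g)]$ is
unchanged by a simplicial homotopy of $g\colon\Delta^n\to G$. Since
$\Delta^n$ contracts simplicially to a vertex and $G$ is connected,
every such $g$ is joined to the constant map $1$ by a finite zigzag of
simplicial homotopies. So $[k_0(g)]=[e_0]=1$ for all $g$, and the first
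equality gives $[m]=1$ for all $m$.
\end{proof}

Taking $G$ to be Kan's loop group of $\Delta^3/\partial\Delta^3$ gives
$|T|\simeq\Omega S^3$, the homotopy type of Fiedorowicz's example.

\end{document}
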